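\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\GK{\operatorname{GKdim}}
\def\Tor{\operatorname{Tor}}
\def\SL{\operatorname{SL}}
\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cG{\mathcal{G}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}

\begin{document}

\title[Projectively simple algebras from difference equations]{Noetherian projectively simple algebras from elliptic difference equations}
\author{Claude}
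\date{Autonomous unpublished manuscript}

\begin{abstract}
A strongly Noetherian projectively simple domain which is generated in degree one and has a point module comes from a wild automorphism of a projective variety, conjecturally an abelian variety. Reichstein, Rogalski and Zhang asked whether essentially different algebras appear without the strong Noetherian property. We show that they do, even among Noetherian domains. For every elliptic curve $E$ over an uncountable algebraically closed field and every $d\geq 2$, we construct a Noetherian projectively simple domain with point modules whose function field is that of $E\times\PP^{d-1}$. It embeds in no twisted homogeneous coordinate ring of a projective variety. The construction starts from a linear difference equation on $E$, and over $\CC$ it can be carried out with any flag variety as the fibre.

Conversely, we show that the function field of such a domain is always commutative and finitely generated. Over $\CC$, a smooth projective model $X$ of positive dimension has $\chi(\cO_X)=0$ and Kodaira dimension at most zero. The complex surfaces that occur are exactly the abelian and the elliptic ruled ones.
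\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be an automorphism of a projective variety $X$ and let $\cL$ be a $\sigma$-ample line bundle. The twisted homogeneous coordinate ring
\[
B(X,\cL,\sigma)=\bigoplus_{n\geq 0}H^0\left(X,\cL\otimes\sigma^*\cL\otimes\cdots\otimes(\sigma^{n-1})^*\cL\right)
\]
turns the dynamics of $\sigma$ into ring theory. An infinite-dimensional graded algebra is \emph{projectively simple} if all of its non-zero graded ideals have finite codimension. The ring $B(X,\cL,\sigma)$ has this property exactly when $\sigma$ is \emph{wild}, meaning that it preserves no non-empty proper closed subset of $X$ \cite[Proposition~0.1]{RRZ}.

Reichstein, Rogalski and Zhang proved a converse \cite[Theorem~0.4]{RRZ}. If a projectively simple algebra is generated in degree $1$, has a point module and is strongly Noetherian, then it agrees in large degrees with a ring of this form. They conjectured that only abelian varieties carry wild automorphisms, and proved this in dimension at most two; see \cite{OZ} for threefolds. They also gave an example which is Noetherian but not strongly Noetherian \cite[Example~2.5]{RRZ}. It is a na\"ive blowup \cite{KRS} of an abelian variety, so it still lies inside $B(X,\cL,\sigma)$, and they asked whether there are significantly different examples.

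Bell and Greenfeld \cite{BG} returned to this question and asked, in addition, what the spaces of point modules of such algebras look like. They treated monomial algebras, where projective simplicity is minimality of a subshift. Those algebras are Noetherian only when the subshift is periodic. This leaves open whether, for Noetherian algebras, abelian varieties are the whole story up to birational equivalence. Our main result is that they are not.

\begin{thm}[{Theorem \ref{main}}]\label{intro:main}
Let $E$ be an elliptic curve over an uncountable algebraically closed field $F$ and let $d\geq 2$. There is a connected graded domain $A$, generated in degree $1$, such that:
\begin{enumerate}
\item $A$ is left and right Noetherian, is projectively simple, and has point modules;
\item the function field of $A$ is $F(E\times\PP^{d-1})$, and $\GK(A)=d+2$;
\item $A$ is not a graded subalgebra of a twisted homogeneous coordinate ring of any projective variety, and no strongly Noetherian algebra generated in degree $1$ has the same graded quotient ring as $A$.
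\end{enumerate}
\end{thm}

The algebras are explicit. For $d=2$ the underlying dynamical system is the birational map of $E\times \PP^1$ given by
\begin{equation}\label{riccati}
\varphi(x,y)=\left(x+\tau,\ \lambda+f(x)-\frac1y\right),
\end{equation}
where $\tau$ has infinite order, $f$ is an elliptic function with two simple poles, and $\lambda$ is a very general scalar. This is the projective form of the discrete Schr\"odinger equation $\psi(x+\tau)+\psi(x-\tau)=(\lambda+f(x))\psi(x)$. The space of point modules maps onto $E\times\PP^1$, bijectively except that a projective line lies over each point of a countable dense set (Proposition \ref{pointspace}).

We obtain these algebras from a general construction, whose input is a linear difference equation on $E$ with coefficients in an algebraic group. Every flag variety can serve as the fibre.

\begin{thm}[{Theorem \ref{flags}}]
Let $E$ be a complex elliptic curve and let $Y=G/P$ be a flag variety of positive dimension. For all but countably many $\tau\in E$ there is a rational map $a\colon E\dashrightarrow G$ with the following property. The birational map $(x,y)\mapsto(x+\tau,a(x)^{-1}y)$ of $E\times Y$ defines the graded quotient ring of a domain, generated in degree $1$, which satisfies {\rm(1)} and {\rm(3)} of Theorem \ref{intro:main}.
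\end{thm}

The elliptic factor cannot be omitted. The next result gives restrictions in every dimension, and for surfaces it shows that our examples supply all of the missing function fields.

\begin{thm}[{Proposition \ref{commutative}, Theorem \ref{euler} and Corollary \ref{surfaces}}]\label{intro:converse}
Let $A$ be a right Noetherian projectively simple domain over $\CC$, generated in degree $1$, with a point module. Then its function field is $\CC(X)$ for a smooth projective variety $X$. If $\dim X>0$, then $\chi(\cO_X)=0$ and $X$ has Kodaira dimension at most $0$; in particular, $X$ is not rationally connected. A surface occurs in this way if and only if it is birational to an abelian surface or to $E\times\PP^1$ for an elliptic curve $E$.
\end{thm}

We do not determine which varieties of dimension three or more occur. Our results also do not bear on the conjecture of \cite{RRZ} itself, which concerns regular automorphisms.

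The closest earlier construction is that of Rogalski and Sierra \cite{RS}, who found the first Noetherian graded domains attached to a birational map which is not conjugate to an automorphism. Their map also preserves a ruling, but the base is $\PP^1$, and by Theorem \ref{intro:converse} their algebras are not projectively simple. They work with sheaves on the surface, where ampleness fails. We work with sheaves on the base curve, where the necessary vanishing can be checked at the generic point. This is what allows fibres of any dimension.

The passage from sheaves of algebras to their rings of sections follows Van den Bergh \cite{VdB}. The use of critical density and of transversality to prove the Noetherian property comes from Rogalski \cite{Rog}, Keeler, Rogalski and Stafford \cite{KRS}, and Sierra \cite{Sierra}. For automorphisms, restrictions like those in Theorem \ref{intro:converse} are due to \cite{RRZ}. Birationally commutative factors of Noetherian algebras were constructed, under further hypotheses on the point modules, by Nevins and Sierra \cite{NS}.

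Section \ref{sec:background} collects background. Sections \ref{sec:construction} and \ref{sec:noeth} develop the general construction, Sections \ref{sec:schrodinger} and \ref{sec:flags} give the examples, and Section \ref{sec:converse} proves the restrictions.

\textit{Conventions.} The base field $F$ is algebraically closed. Graded algebras are connected and locally finite unless they are localizations or are defined over a larger ring. Modules are right modules, and varieties are irreducible. Tensor products of vector spaces are over $F$, and tensor products of sheaves are over the structure sheaf.

\section{Graded domains, point modules and elliptic curves}\label{sec:background}

\subsection{Graded domains and point modules}
A right Noetherian graded domain $A$ with $A_1\neq 0$ has a graded quotient ring $Q(A)=K[t^{\pm1};\sigma]$. Here $0\neq t\in A_1$, and $K$ is the division ring of fractions $uw^{-1}$ with $u,w$ homogeneous of equal degree. When $K$ is commutative we call it the \emph{function field} of $A$; in that case $\sigma$ does not depend on $t$. An algebra $A$ is \emph{strongly Noetherian} if $A\otimes R$ is Noetherian for every commutative Noetherian algebra $R$. We use two results.
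\begin{itemize}
\item A right Noetherian graded algebra has subexponential growth \cite[Theorem~0.1]{SZ}.
\item A strongly Noetherian graded domain, generated in degree $1$ and with $K$ commutative, agrees in large degrees with a twisted homogeneous coordinate ring of a projective variety \cite[Theorem~1.2]{RZ}.
\end{itemize}

A \emph{point module} is a cyclic graded module with Hilbert series $1/(1-t)$. Suppose that $A$ is generated in degree $1$. Then the set $\mathcal{P}(A)$ of isomorphism classes of point modules consists of the sequences $(\theta_0,\theta_1,\dots)$ of non-zero functionals on $A_1$, each up to a scalar, such that every $\theta_i\otimes\cdots\otimes\theta_{i+n-1}$ kills the relations of degree $n$ \cite{ATV}.

A sequence of points in a variety is \emph{critically dense} if every proper closed subset contains only finitely many of its terms.

\subsection{Sheaves on an elliptic curve}

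\begin{lem}\label{curve}
Let $E$ be an elliptic curve and let $\cG$ be a coherent sheaf on $E$.
\begin{enumerate}
\item If $H^1(\cG)=0$ and a map of coherent sheaves $\cG\to\cG'$ is surjective at the generic point, then $H^1(\cG')=0$.
\item There is an $N$ such that $H^1(\cG\otimes\cL)=0$ for all line bundles $\cL$ of degree at least $N$.
\item If $\cL,\cL'$ are line bundles with $\deg\cL\geq2$ and $\deg\cL'\geq3$, then $H^0(\cL)\otimes H^0(\cL')\to H^0(\cL\otimes\cL')$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
On a curve, $H^1$ is right exact and vanishes on torsion sheaves. This gives (1). For (2), write $\cG$ as a quotient of a finite sum of line bundles. Part (3) is \cite[Theorem~6]{Mumford}.
\end{proof}

\section{The algebra of a difference equation}\label{sec:construction}

\subsection{The construction}
Throughout Sections \ref{sec:construction} and \ref{sec:noeth} we fix the following data.
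\begin{itemize}
\item An elliptic curve $E$, a point $\tau\in E$ of infinite order, and a divisor $D$ on $E$ of degree $\delta\geq3$. We also write $\tau$ for translation by $\tau$.
\item A connected closed subgroup $G\subseteq\SL(V)$ and a closed cone $C\subseteq V^*$ spanning $V^*$, such that $G$ acts transitively on $C^\circ=C\setminus\{0\}$ and the ideal of $C$ is generated by quadrics.
\item A rational map $a\colon E\dashrightarrow G$ whose poles lie in pairwise distinct $\tau$-orbits. We denote the set of poles by $\Sigma$.
\end{itemize}
Put $S=F[C]$, so that $S_1=V$, and let $Y=\Proj S$ and $X=E\times Y$. The elements of the domain $S_\eta=F(E)\otimes S$ are rational maps from $E$ to $S$. Define a graded automorphism $\sigma$ of $S_\eta$ by
\[
(\sigma s)(x)=a(x)\,s(x+\tau).
\]
Then $(\sigma^is)(x)=a_i(x)s(x+i\tau)$ for $i\geq 0$, where $a_i(x)=a(x)a(x+\tau)\cdots a(x+(i-1)\tau)$. On $F(X)$, the automorphism $\sigma$ induces pullback by the birational map
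\[
\varphi(x,y)=(x+\tau,\ a(x)^{-1}y).
\]
This map is an isomorphism from $(E\setminus\Sigma)\times Y$ to $(E\setminus(\Sigma+\tau))\times Y$.

We work with coherent subsheaves of the constant sheaf $S_\eta$ on $E$. They can be multiplied inside $S_\eta$, and $\sigma$ acts on them by $(\sigma\cG)_x=\sigma(\cG_{x+\tau})$, so that $\sigma\cG\cong\tau^*\cG$. Set
\[
\cV_i=\sigma^i\left(\cO_E(D)\otimes V\right),\qquad \cR_0=\cO_E,\qquad \cR_n=\cV_0\cV_1\cdots\cV_{n-1}.
\]
These sheaves are globally generated, and $\cR_n\,\sigma^n(\cR_m)=\cR_{n+m}$.

\begin{defn}
We let $A(\tau,a,D)=\bigoplus_{n\geq0}H^0(E,\cR_n)$, with product $u\star w=u\,\sigma^n(w)$ for $u$ of degree $n$.
\end{defn}

This is a graded domain. We denote it by $A$ until the end of Section \ref{sec:flags}. The maps $u\mapsto\sigma^{1-n}(u)$ on $A_n$ give an isomorphism
\begin{equation}\label{opposite}
A(\tau,a,D)^{\mathrm{op}}\cong A(-\tau,a',D),\qquad a'(x)=a(x-\tau)^{-1}.
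\end{equation}
The sheaf $\sigma^i\cR_n$ is a quotient of $\cV_i\otimes\cdots\otimes\cV_{i+n-1}$. Therefore:
\begin{equation}\label{positive}
\sigma^i\cR_n\ \text{is a quotient of a direct sum of line bundles of degree}\ n\delta.
\end{equation}

\subsection{Generators and point modules}

\begin{prop}\label{generated}
The algebra $A$ has point modules. If $\delta$ is sufficiently large, then $A$ is generated in degree $1$.
\end{prop}

\begin{proof}
Choose $y\in C^\circ$, and choose $x\in E$ such that no $x+i\tau$ with $i\geq0$ lies in $\Sigma$ or in the support of $D$. For $u\in A_m$ put $e_n\cdot u=(\sigma^nu)(x)(y)\,e_{n+m}$. This defines a module $\bigoplus_{n\geq 0} Fe_n$. It is generated by $e_0$, because the values at $x$ of the elements of $\sigma^nA_1$ span $V$.

For $n\geq1$, the multiplication $A_1\otimes A_n\to A_{n+1}$ is the composite
\[
A_1\otimes H^0(\sigma\cR_n)\longrightarrow H^0(\cV_0\otimes\sigma\cR_n)\longrightarrow H^0(\cR_{n+1}).
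\]
Let $\mathcal M$ be the kernel of $A_1\otimes\cO_E\to\cV_0$. By Lemma \ref{curve}(3), $H^1(\mathcal M\otimes\cL)=0$ whenever $\deg\cL\geq3$. Hence $H^1(\mathcal M\otimes\sigma\cR_n)=0$ by \eqref{positive}, and the first map is onto.

Let $\cK_n$ be the kernel of $\cV_0\otimes\sigma\cR_n\to\cR_{n+1}$. Since $S$ is a quadratic algebra, the map $\cK_1\otimes\sigma^2\cR_{n-1}\to\cK_n$ is surjective at the generic point. Moreover, $\cK_1=\cK\otimes\cO_E(D+\tau^*D)$, where $\cK$ does not depend on $D$. By \eqref{positive} and Lemma \ref{curve}, once $\delta$ is large we have $H^1(\cK_n)=0$ for all $n\geq1$. So the second map is onto as well.
\end{proof}

Ratios of elements of $A_1$ generate the field $F(X)$. Thus, whenever $A$ is right Noetherian, $Q(A)=F(X)[t^{\pm1};\sigma]$.

\subsection{Poles obstruct projective models}
The next argument follows prime divisors along an orbit, in the spirit of \cite{CC}.

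\begin{prop}\label{nomodel}
Suppose that $\Sigma\neq\emptyset$. Then there is no projective variety $Z$ with an automorphism $\rho$ and an $F$-embedding $F(X)\subseteq F(Z)$ such that $\rho^*$ restricts to $\sigma$. Consequently, if $A$ is right Noetherian, then it satisfies Theorem \ref{intro:main}{\rm(3)}.
\end{prop}

\begin{proof}
Let $\nu_x$ be the valuation of $F(X)$ given by the divisor $\{x\}\times Y$. If $x\notin\Sigma$, then $\varphi$ carries $\nu_x$ to $\nu_{x+\tau}$. We claim that this fails at every $p\in\Sigma$. Otherwise, apply it to ratios of elements of $F(E)\otimes V$. We find that $av$ has the same order at $p$ for all $v\in\cO_{E,p}\otimes V$ with $v(p)\neq0$. Since $\det a=1$, this order is zero, and so $a$ is regular at $p$. This proves the claim.

Suppose that $Z$ exists; we may take it normal. The map $Z\dashrightarrow X$ is a flat morphism on a dense open set, and only finitely many prime divisors of $Z$ miss that set. So the following holds for all but finitely many $x\in E$: some prime divisor of $Z$ lies over $x$, and the valuation of every such divisor restricts to a multiple of $\nu_x$.

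Fix $p\in\Sigma$, take $n$ large, and choose a prime divisor $\Delta$ over $p-n\tau$. Then $\rho^{2n}(\Delta)$ is a prime divisor over $p+n\tau$. Hence $\varphi^{2n}$ carries $\nu_{p-n\tau}$ to $\nu_{p+n\tau}$. As $p$ is the only pole in its orbit, $\varphi$ carries $\nu_p$ to $\nu_{p+\tau}$, a contradiction.

A graded embedding $A\subseteq B(Z,\cL,\rho)$ would induce an embedding of fields of the excluded kind. By \cite[Theorem~1.2]{RZ}, so would a strongly Noetherian algebra generated in degree $1$ with graded quotient ring $Q(A)$.
\end{proof}

\section{The Noetherian property and projective simplicity}\label{sec:noeth}

\subsection{Two dynamical conditions}
Let $p\in\Sigma$ and write $\cO_p=\cO_{E,p}$. Let $H_p^-$ and $H_p^+$ be the subgroups of $G$ obtained by evaluating at $p$ the elements of
\[
G(\cO_p)\cap a\,G(\cO_p)\,a^{-1}\qquad\text{and}\qquad G(\cO_p)\cap a^{-1}G(\cO_p)\,a,
\]
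respectively. For $n\geq 1$ consider the transfer matrices on the two sides of the pole:
\[
g^-_{p,n}=a(p-n\tau)\cdots a(p-\tau),\qquad g^+_{p,n}=a(p+n\tau)^{-1}\cdots a(p+\tau)^{-1}.
\]

\begin{defn}
We call $a$ \emph{admissible} if, for every $p\in\Sigma$ and every non-empty open set $\Omega\subseteq E\times G$, both of the sets
\[
\{p-n\tau\}\times g^-_{p,n}H_p^-\qquad\text{and}\qquad\{p+(n+1)\tau\}\times g^+_{p,n}H_p^+
\]
meet $\Omega$ for all but finitely many $n$. We call $a$ \emph{minimal} if $\varphi$ maps no non-empty proper closed subset of the generic fibre of $X\to E$ into itself.
\end{defn}

\begin{thm}\label{criterion}
If $a$ is admissible, then $A$ is left and right Noetherian. If $a$ is also minimal, then $A$ is projectively simple.
\end{thm}

The proof occupies the rest of this section.

\subsection{Transversality}
Let $P_\bullet$ be a complex of flat modules over a commutative ring $R$, in non-negative homological degrees, and let $\kappa$ be a residue field of $R$. We will twice use the exact sequence
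\begin{equation}\label{universal}
H_1(P_\bullet)\otimes_R\kappa\longrightarrow H_1(P_\bullet\otimes_R\kappa)\longrightarrow\Tor_1^R(H_0(P_\bullet),\kappa)\longrightarrow0.
\end{equation}
The following lemma is a graded version, in families, of the Kleiman--Bertini theorem of Miller and Speyer \cite{MS}, and rests on their flatness argument. What matters for us is that the bound $u_0$ is independent of $x$, $g$ and $b$.

\begin{lem}\label{bertini}
Let $U=\Spec R$ be a non-empty affine open subset of $E$. Let $I\subseteq R\otimes S$ be a graded ideal with $R$-flat quotient, and let $I(x)\subseteq S$ be its specialization at $x\in U$. Let $N=\bigoplus N_{u,b}$ be a finitely generated bigraded $S\otimes S$-module, viewed as an $S$-module through the first factor. Then there are an integer $u_0$ and a non-empty open set $\Omega\subseteq U\times G$ such that
\[
\Tor_1^S\left(S/g^{-1}I(x),\,N\right)_{u,b}=0
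\]
for all $(x,g)\in\Omega$, all $u\geq u_0$ and all $b$.
\end{lem}

\begin{proof}
Put $R'=R\otimes F[G]$. Let $M$ be the graded $R'\otimes S$-module obtained by pulling back $(R\otimes S)/I$ along $(x,g,y)\mapsto(x,gy)$. It is flat over $R'$, and its fibre at $(x,g)$ is $S/g^{-1}I(x)$.

The map $G\times C^\circ\to C^\circ\times C^\circ$ given by $(g,y)\mapsto(gy,y)$ is flat, by generic flatness and transitivity. Over $C^\circ$, the module $M$ is therefore a flat pullback of a sheaf on $U\times C^\circ\times C^\circ$ which is flat over the last factor. So $M$ is flat over $S$ away from the vertex of $C$.

It follows that $T=\Tor_1^S(M,N)$ is supported over the vertex. Since $T$ is finitely generated over $R'\otimes S\otimes S$, it is killed by a power of $S_{\geq1}\otimes1$. Hence there is a $u_0$ with $T_{u,b}=0$ for all $u\geq u_0$ and all $b$.

By generic freeness, $M\otimes_SN$ is flat over a non-empty open set $\Omega\subseteq\Spec R'$. Resolve $M$ by finitely generated graded free $R'\otimes S$-modules and tensor with $N$ over $S$. The result is a complex of flat $R'$-modules with $H_0=M\otimes_SN$ and $H_1=T$. Its fibre at $(x,g)$ computes $\Tor^S(S/g^{-1}I(x),N)$. Now apply \eqref{universal}.
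\end{proof}

\subsection{Chains of subsheaves}

\begin{prop}\label{chains}
Suppose that $a$ is admissible. Let $\cI_n\subseteq\cR_n$ be coherent subsheaves with $\cI_n\cV_n\subseteq\cI_{n+1}$ for all $n$. Then $\cI_n\cV_n=\cI_{n+1}$ for all large $n$.
\end{prop}

\begin{proof}
The divisor $D$ plays no role in this statement. After twisting $\cI_n$ and $\cR_n$ by $-\sum_{i<n}(\tau^i)^*D$, we may assume that $D=0$. Then $\cV_i=a_i(\cO_E\otimes V)$.

First fix a point $x\in E$. Choose $r$ such that $x+i\tau\notin\Sigma$ for $i\geq r$. Then $\cV_{i,x}=a_r(\cO_x\otimes V)$ for all $i\geq r$. So $\bigoplus_{n\geq r}\cR_{n,x}$ is a finitely generated module over the Noetherian ring $a_r(\cO_x\otimes S)$, and $\bigoplus_{n\geq r}\cI_{n,x}$ is a submodule. The desired equality therefore holds at $x$ for large $n$. It remains to find a single bound which works for all but finitely many $x$.

The generic fibres of the $\cI_n$ form a graded ideal of $S_\eta$. Choose $m$ such that this ideal is generated in degrees at most $m$, and put
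\[
\cJ_n=\cI_m\cV_m\cdots\cV_{n-1}\subseteq\cI_n\qquad(n\geq m).
\]
Each $\cI_n/\cJ_n$ is a torsion sheaf.

\medskip
\textit{Claim.} For all but finitely many $x\in E$, the module $(\cR_n/\cJ_n)_x$ is torsion-free for every $n\geq m$.
\medskip

At such a point $\cI_{n,x}=\cJ_{n,x}$ for all $n\geq m$, so the Claim proves the proposition.

\textit{Proof of Claim.} Choose a non-empty affine open set $U=\Spec R$ which omits $p-i\tau$ for all $p\in\Sigma$ and $0\leq i<m$. Let $I\subseteq R\otimes S$ be the ideal generated by $\cI_m(U)$. By generic freeness we may shrink $U$ so that $(R\otimes S)/I$ is flat over $R$.

Let $x\in U$. If no $x+i\tau$ with $i\geq0$ is a pole, then $\cR_{n,x}=\cO_x\otimes S_n$ and $\cJ_{n,x}=I_{n,x}$, so the Claim holds at $x$. Otherwise $x=p-i\tau$ for some $p\in\Sigma$ and $i\geq m$. In this case the same argument applies for $n\leq i+1$. We fix $p$ and consider $n=i+1+b$ with $b\geq1$.

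Define a bigraded algebra $W$ by
\[
W_{u,b}=(\cO_p\otimes S_u)\cdot a(\cO_p\otimes S_b)\subseteq (S_\eta)_{u+b}.
\]
It is a quotient of $\cO_p\otimes S\otimes S$, it is flat over $\cO_p$, and it does not depend on $i$. Let $N=W\otimes_{\cO_p}F$, and let $u_0$ and $\Omega$ be given by Lemma \ref{bertini}. By admissibility, for all large $i$ there is an element $h\in G(\cO_p)\cap aG(\cO_p)a^{-1}$ such that
\[
(x,g)\in\Omega,\qquad\text{where}\quad x=p-i\tau,\quad g=g^-_{p,i}\,h(p).
\]
We may also assume that $i\geq u_0$.

Consider the automorphism $\alpha=h^{-1}\sigma^{-i}$ of $S_\eta$. The function $a_i$ is regular at $x$, with value $g^-_{p,i}$. So $\alpha$ maps $\cO_x\otimes S$ isomorphically onto $\cO_p\otimes S$, and acts as $g^{-1}$ on the closed fibre. Thus $I'=\alpha(I_x)$ is an ideal of $\cO_p\otimes S$ with flat quotient and with specialization $g^{-1}I(x)$. Since $p$ is the only pole in its orbit, and by the choice of $h$,
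\[
\alpha(\cV_{j,x})=\begin{cases}\cO_p\otimes V&\text{if}\ 0\leq j\leq i,\\ a(\cO_p\otimes V)&\text{if}\ j>i.\end{cases}
\]
Hence $\alpha$ identifies $(\cR_n/\cJ_n)_x$ with $(W/I'W)_{i+1,b}$.

Take a graded free resolution of $(\cO_p\otimes S)/I'$ over $\cO_p\otimes S$ and tensor it with $W$. We get a complex of flat $\cO_p$-modules with $H_0=W/I'W$. By \eqref{universal}, there is a surjection
\[
0=\Tor_1^S\left(S/g^{-1}I(x),N\right)_{i+1,b}\longrightarrow\Tor_1^{\cO_p}\left((W/I'W)_{i+1,b},F\right).
\]
So $(W/I'W)_{i+1,b}$ is torsion-free for every $b$. As $\Sigma$ is finite, the Claim follows.
\end{proof}

\subsection{Ideals}

\begin{prop}\label{ideals}
Suppose that $a$ is admissible. Let $I$ be a graded right ideal of $A$, and let $\cI_n\subseteq\cR_n$ be the subsheaf generated by $I_n$. Then $I$ is finitely generated, and $I_n=H^0(\cI_n)$ for all large $n$.
\end{prop}

\begin{proof}
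We have $\cI_n\cV_n\subseteq\cI_{n+1}$. By Proposition \ref{chains}, there is an $m$ such that multiplication gives exact sequences
\[
0\longrightarrow\cN_j\longrightarrow I_m\otimes_F\sigma^m\cR_j\longrightarrow\cI_{m+j}\longrightarrow0\qquad(j\geq0).
\]
The generic fibres of the $\cN_j$ form a graded submodule of the Noetherian $S_\eta$-module $I_m\otimes_F S_\eta$. So there is an $l$ such that
\[
\cN_l\otimes\sigma^{m+l}\cR_{j-l}\longrightarrow\cN_j
\]
is surjective at the generic point for all $j\geq l$. By \eqref{positive} and Lemma \ref{curve}, $H^1(\cN_j)=0$ for large $j$. For such $j$,
\[
H^0(\cI_{m+j})=I_m\star A_j\subseteq I_{m+j}\subseteq H^0(\cI_{m+j}).
\]
This proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Proposition \ref{ideals}, graded right ideals of $A$ are finitely generated, so $A$ is right Noetherian. Replacing $(\tau,a)$ by $(-\tau,a')$ as in \eqref{opposite} moves each pole $p$ to $p+\tau$ and interchanges the two halves of the definition of admissibility. Hence $A$ is also left Noetherian.

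Now suppose that $a$ is minimal, and let $I\neq0$ be a graded two-sided ideal. Let $\cI_n$ be as in Proposition \ref{ideals}, and let $J_n\subseteq(S_\eta)_n$ be its generic fibre. For large $m$ we have $J_m\neq0$ and $J_{m+1}=VJ_m$. Since $I$ is a left ideal, $V\sigma(J_m)\subseteq VJ_m$. So $\varphi$ maps the zero set of $J_m$ in the generic fibre of $X\to E$ into itself. By minimality this set is empty, and therefore $J_n=(S_\eta)_n$ for large $n$.

Increasing $m$, we may assume that the support $T$ of $\cR_m/\cI_m$ is finite. For $n\geq m$, the sheaf $\cI_n$ contains both $\cI_m\,\sigma^m(\cR_{n-m})$ and $\cR_{n-m}\,\sigma^{n-m}(\cI_m)$. Hence $\cR_n/\cI_n$ is supported on $T\cap(T-(n-m)\tau)$. This set is empty for large $n$, because $\tau$ has infinite order. By Proposition \ref{ideals}, $I_n=A_n$ for large $n$.
\end{proof}

\section{Schr\"odinger equations}\label{sec:schrodinger}

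In this section $F$ is uncountable, of any characteristic, and $\tau\in E$ is any point of infinite order. Fix $m\geq1$ and choose $2m$ points of $E$ in distinct $\tau$-orbits. Split them into $m$ pairs, and let $f_s\in F(E)$ have simple poles at the two points of the $s$-th pair and no other poles. Let $F_0\subset F$ be a countable algebraically closed field over which all of these data are defined, and choose $\lambda\in F\setminus F_0$.

Let $V=(F^2)^{\otimes m}$, let $G$ be the image of $\SL_2^m$ in $\SL(V)$, and let $C$ be the cone of decomposable tensors. Then $Y=(\PP^1)^m$ in its Segre embedding, and the $s$-th copy of $\SL_2$ acts on the $s$-th factor by M\"obius transformations. Define $a$ by
\[
a^{-1}=(T_1,\dots,T_m),\qquad T_s=\begin{pmatrix}\lambda+f_s&-1\\1&0\end{pmatrix}.
\]
On the $s$-th factor, $\varphi$ acts as the map $\varphi_s$ given by \eqref{riccati} with $f=f_s$. Let $p$ be a pole of $f_s$. Then $\varphi_s$ is undefined at $(p,0)$. It is regular at all other points over $p$, and sends them to $(p+\tau,\infty)$.

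\subsection{Continued fractions and critical density}

\begin{lem}\label{fractions}
Let $p$ be a pole of $f_s$. The sequences $\varphi_s^{-n}(p,0)$ and $\varphi_s^{n}(p+\tau,\infty)$, for $n\geq1$, are critically dense in $E\times\PP^1$.
\end{lem}

\begin{proof}
Write either sequence as $(x_n,r_n)$. The $x_n$ are distinct points of $E(F_0)$, and $r_n\in F_0(\lambda)$. In the first case $r_0=0$ and
\[
r_{n+1}=\frac{1}{\lambda+c_n-r_n}\qquad\text{with}\ c_n\in F_0.
\]
In the second case, $1/r_n$ satisfies a recursion of the same form. If a rational function $r$ of $\lambda$ has degree $n$ and vanishes at infinity, then $1/(\lambda+c-r)$ has degree $n+1$ and vanishes at infinity. So in both cases $r_n$ has degree $n$.

Suppose that an infinite subsequence is not dense. Its closure is defined over $F_0(\lambda)$. Hence there are an affine open set $U\subseteq E$ defined over $F_0$ and a non-zero $P\in F_0[U][\lambda,y]$ with $P(x_n;\lambda,r_n)=0$ for infinitely many $n$. For all but finitely many $n$, the polynomial $P(x_n;\lambda,y)\in F_0[\lambda,y]$ is non-zero. By Gauss's lemma, its roots in $F_0(\lambda)$ have degree at most $\deg_\lambda P$. This is a contradiction.
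\end{proof}

\begin{lem}\label{schrodinger}
The map $a$ is admissible and minimal.
\end{lem}

\begin{proof}
Let $p$ be a pole of $f_s$ and put $v=\lambda+f_s$. Then $T_s=U_vw$, where $U_v=\left(\begin{smallmatrix}1&v\\0&1\end{smallmatrix}\right)$ and $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Given $\alpha\in F^\times$ and $\beta\in F$, put
\[
\omega=\frac{1+\alpha\beta/v}{\alpha+\beta/v},\qquad\gamma=\frac{\alpha-\omega}{v},\qquad h=\begin{pmatrix}\alpha&\beta\\\gamma&\omega\end{pmatrix}.
\]
Both $h$ and $U_v^{-1}hU_v=\left(\begin{smallmatrix}\omega&\beta\\\gamma&\alpha\end{smallmatrix}\right)$ lie in $\SL_2(\cO_p)$, and $h(p)$ is an arbitrary element of the stabilizer of $\infty$. The other $T_j$ are regular at $p$. So $H_p^+$ contains every element of $G$ whose $s$-th component fixes $\infty$. Replacing $v$ by $-v$ and conjugating by $w$, we see that $H_p^-$ contains every element whose $s$-th component fixes $0$.

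The two sets in the definition of admissibility therefore contain the fibres of the maps $E\times G\to E\times\PP^1$ given by $(x,g)\mapsto(x,g_s\cdot0)$ and $(x,g)\mapsto(x,g_s\cdot\infty)$ over the points of Lemma \ref{fractions}. The image of $\Omega$ under either map contains a non-empty open set. Hence $a$ is admissible.

We prove minimality by induction on $m$, the case $m=0$ being trivial. Suppose that $\varphi$ maps a non-empty closed subset of the generic fibre into itself. The generic fibre is a Noetherian space on which $\varphi$ is a homeomorphism, so the subset is also invariant under $\varphi^{-1}$. Let $Z$ be its closure in $X$. Then $\varphi^{\pm1}$ send points of $Z$ into $Z$ wherever they are regular. By induction, $Z$ projects onto $E\times(\PP^1)^{m-1}$.

Let $p$ be a pole of $f_m$. For $z\in(\PP^1)^{m-1}$, let $z'$ be its image under $(T_1(p),\dots,T_{m-1}(p))$. There is a point $(p,z,y)\in Z$. Either $y=0$, or $\varphi$ is regular at this point and $(p+\tau,z',\infty)\in Z$. So $(\PP^1)^{m-1}$ is covered by the closed sets on which $(p,z,0)\in Z$ and on which $(p+\tau,z',\infty)\in Z$. By irreducibility, $Z$ contains
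\[
\{p\}\times(\PP^1)^{m-1}\times\{0\}\qquad\text{or}\qquad\{p+\tau\}\times(\PP^1)^{m-1}\times\{\infty\}.
\]
Apply the powers of $\varphi^{-1}$ in the first case and of $\varphi$ in the second. Lemma \ref{fractions} gives $Z=X$.
\end{proof}

\begin{thm}\label{main}
For large $\delta$, the algebra $A$ has all of the properties listed in Theorem \ref{intro:main}, with $d=m+1$. For $n\geq1$,
\[
\dim_FA_n=n(n+1)^m\left(\delta+\frac{m(n-1)}{3}\right).
\]
\end{thm}

\begin{proof}
In view of Propositions \ref{generated} and \ref{nomodel}, Theorem \ref{criterion} and Lemma \ref{schrodinger}, only the formula remains to be proved. It gives $\GK(A)=m+3=d+2$.

By \eqref{positive} and Riemann--Roch, $\dim_FA_n=\deg\cR_n$. The sheaf $\cR_n$ has rank $(n+1)^m$, so $D$ contributes $n\delta(n+1)^m$ to its degree. After removing $D$, the sheaf $\cR_n$ differs from $\cO_E\otimes S_n$ only at the points $p-(u-1)\tau$ with $p\in\Sigma$ and $1\leq u\leq n-1$. There its stalk is identified with $W_{u,b}$, where $b=n-u$, as in the proof of Proposition \ref{chains}.

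Let $\pi$ be a uniformizer at $p$, and consider the tensor factor in which $a$ has its pole. There is a basis $e_1,e_2$ of $\cO_p^2$ such that $\pi^{-1}e_1,\pi e_2$ is a basis of $a\cO_p^2$. The corresponding factor of $W_{u,b}$ has basis
\[
\pi^{\,b-2\min(b,j)}\,e_1^je_2^{n-j}\qquad(0\leq j\leq n).
\]
The exponents of $\pi$ add up to $-ub$. So each of the $2m$ poles contributes
\[
(n+1)^{m-1}\sum_{u=1}^{n-1}u(n-u)=\frac{n(n-1)(n+1)^m}{6}
\]
to the degree, and the formula follows.
\end{proof}

\subsection{The space of point modules}
Let $m=1$. We regard $X=E\times\PP^1$ as a subvariety of $\PP(A_1^*)$, and let $\Gamma\subseteq X\times X$ be the closure of the graph of $\varphi$. The point modules form an algebraic analogue of a subshift of finite type, with alphabet $X$ and transition rule $\Gamma$.

\begin{prop}\label{pointspace}
For $m=1$ and large $\delta$,
\[
\mathcal P(A)=\{(w_0,w_1,\dots)\in X^{\mathbb N}\ |\ (w_i,w_{i+1})\in\Gamma\ \text{for all}\ i\}.
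\]
The fibre of $(w_i)\mapsto w_0$ is a projective line over each point $\varphi^{-n}(p,0)$ with $p\in\Sigma$ and $n\geq0$, and is a single point over every other point of $X$.
\end{prop}

\begin{proof}
Take a sequence in the right-hand side. At most one of its terms lies over a pole, and $\varphi$ is a local isomorphism elsewhere. So each truncation lies in the closure of the set of tuples $(w,\varphi w,\dots,\varphi^nw)$. The relations of $A$ vanish on this closure, and the sequence defines a point module.

Conversely, let $\theta_0,\theta_1$ be consecutive terms of an element of $\mathcal P(A)$. Put $\cL=\cO_E(D)$ and $\cL'=\tau^*\cL$, so that $A_1=H^0(\cL)\otimes V$. For $v,v'\in V$, set $\theta=\theta_0(-\otimes v)$ and $\theta'=\theta_1(-\otimes v')$, and view $\theta'$ as a functional on $H^0(\cL')$. Then $\theta\otimes\theta'$ factors through $H^0(\cL\otimes\cL')$. Suppose that $\theta$ and $\theta'$ are non-zero.

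We have $H^1(\cL'\otimes\cL^{-1})=0$, since $\tau$ has infinite order. If $\ker\theta$ had no base point, the base-point-free pencil trick would give $\ker\theta\cdot H^0(\cL')=H^0(\cL\otimes\cL')$, which is impossible. So $\theta$ is evaluation at a point $x$. By symmetry $\theta'$ is also an evaluation, and by Lemma \ref{curve}(3) it is evaluation at the same point. Letting $v,v'$ vary, we find that $\theta_0$ and $\theta_1$ are points $(x,y_0)$ and $(x+\tau,y_1)$ of $X$.

The kernel $\cK_1$ of $\cV_0\otimes\cV_1\to\cR_2$ is a line subbundle. Its fibre at $x$ is the bilinear equation of $\Gamma$ over $x$. For large $\delta$ it is globally generated, and its sections lift to quadratic relations of $A$ by Lemma \ref{curve}(3). Hence $(\theta_0,\theta_1)\in\Gamma$.

Finally, over a pole the equation of $\Gamma$ says that $y_0=0$ or $y_1=\infty$. This gives the description of the fibres.
\end{proof}

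\section{Flag varieties}\label{sec:flags}

In this section $F=\CC$. Let $Y$ be a flag variety of positive dimension. We can write $Y=\Proj\CC[C]$, where $G\subseteq\SL(V)$ is connected and semisimple, $V$ is irreducible, and $C^\circ$ is the orbit of a highest weight vector in $V^*$. By a theorem of Kostant, the ideal of $C$ is generated by quadrics; see \cite{Ram}. We obtain suitable difference equations by letting them degenerate to a differential equation with dense monodromy. This idea, known as confluence, is classical for $q$-difference equations; see \cite{Sauloy}.

\subsection{A differential equation with dense monodromy}
Write $E=\CC/\Lambda$. Choose nilpotent elements $N_1,\dots,N_\ell$ which generate the Lie algebra $\mathfrak g$ of $G$. Choose non-constant elliptic functions $f_1,\dots,f_\ell$ with only simple poles and with pairwise disjoint sets of poles. Let $\Sigma$ be the set of all these poles, and put $B=\sum_jf_jN_j$. The residue $R_p$ of $B$ at $p\in\Sigma$ is a non-zero multiple of some $N_j$.

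\begin{lem}
For all small $c\neq0$, the monodromy group of the equation $\Psi'=c\,\Psi B$ on $E\setminus\Sigma$ is Zariski dense in $G$.
\end{lem}

\begin{proof}
Fix a base point and a loop around each $p\in\Sigma$. The monodromy $\gamma_p(c)\in G$ is unipotent, because $R_p$ is nilpotent. It is holomorphic in $c$ and equals $1+2\pi\sqrt{-1}\,cR_p+O(c^2)$. So $c^{-1}\log\gamma_p(c)$ tends to $2\pi\sqrt{-1}\,R_p$ as $c\to0$. Generating $\mathfrak g$ is an open condition, and hence the elements $\log\gamma_p(c)$ generate $\mathfrak g$ for small $c\neq0$. They lie in the Lie algebra of the Zariski closure of the monodromy group.
\end{proof}

Rescale the $f_j$ so that the conclusion holds with $c=1$. Choose an elliptic function $\varepsilon$ with $\varepsilon(h)=h+O(h^2)$ at the origin, and put
\[
a^{(h)}(x)=\prod_{j=1}^{\ell}\exp\left(\varepsilon(h)f_j(x)N_j\right).
\]
This is a rational map from $E\times E$ to $G$. Let $F_0\subset\CC$ be a countable algebraically closed field over which $E$, $G$, $\varepsilon$, the $N_j$ and the $f_j$ are defined. Let $\tau\in E(\CC)\setminus E(F_0)$ and $a=a^{(\tau)}$. No non-zero multiple of $\tau$ lies in $E(F_0)$. So $\tau$ has infinite order, and the poles of $a$, which are exactly the points of $\Sigma$, lie in distinct $\tau$-orbits.

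\subsection{Confluence}
Fix $p\in\Sigma$. Write $R=R_p$ and $B(p+z)=R/z+B_0(z)$, with $B_0$ holomorphic near $0$. As $R$ is nilpotent, the equation $\Psi'=\Psi B$ has a local solution
\[
\Psi(p+z)=z^R\,\Phi(z),
\]
where $\Phi$ is holomorphic and $\Phi(0)=1$. Put
\[
g_n(h)=a^{(h)}(p+h)\,a^{(h)}(p+2h)\cdots a^{(h)}(p+nh),\qquad H_n=1+\frac12+\cdots+\frac1n.
\]

\begin{lem}\label{confluence}
For every small $z\neq0$ we have $\Phi(z)\in G$, and
\[
g_n(z/n)=e^{H_nR}\,\Phi(z)+O(n^{-1/2})\qquad\text{as}\ n\to\infty.
\]
\end{lem}

\begin{proof}
Put $h=z/n$. We write $\widetilde O(\,\cdot\,)$ for a bound which holds up to a constant times a fixed power of $\log n$, uniformly for $1\leq i\leq n$. Only one $f_j$ has a pole at $p$, so
\[
a^{(h)}(p+ih)=e^{R/i}\left(1+hB_0(ih)+O\left(\tfrac1{in}\right)\right).
\]
Let $s_i=H_n-H_i$, with $H_0=0$. Then $s_i=\log(n/i)+O(1/i)$ for $i\geq1$. The entries of $e^{sR}$ are polynomials in $s$. Hence
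\[
M_i:=e^{-s_{i-1}R}\,a^{(h)}(p+ih)\,e^{s_iR}=1+\tfrac1n\Theta\left(\tfrac in\right)+\widetilde O\left(\tfrac1{in}\right),
\]
where $\Theta(s)=z\,s^RB_0(sz)s^{-R}$. Also $M_1\cdots M_n=e^{-H_nR}g_n(h)$.

The function $\Xi(s)=s^R\Phi(sz)s^{-R}$ is continuous and invertible on $[0,1]$, with $\Xi(0)=1$ and $\Xi(1)=\Phi(z)$. It satisfies $\Xi'=\Xi\Theta$ on $(0,1]$. Both $\Theta(s)$ and $s\Theta'(s)$ are bounded by a constant times a power of $1+|\log s|$. Integrating over $[\frac{i-1}n,\frac in]$, we get
\[
\Xi\left(\tfrac{i-1}n\right)^{-1}\Xi\left(\tfrac in\right)=1+\tfrac1n\Theta\left(\tfrac in\right)+\widetilde O\left(\tfrac1{in}\right).
\]
Therefore $\Xi(\frac{i-1}n)\,M_i\,\Xi(\frac in)^{-1}=1+\widetilde O(\frac1{in})$. Multiplying these for $i=1,\dots,n$ gives
\[
e^{-H_nR}g_n(h)=\Phi(z)+\widetilde O(1/n).
\]
The left-hand side lies in $G$, and $e^{H_nR}=\widetilde O(1)$. Both assertions follow.
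\end{proof}

\begin{prop}\label{dense}
For every $p\in\Sigma$, the sequences $(p+(n+1)\tau,g^+_{p,n})$ and $(p-n\tau,g^-_{p,n})$ are critically dense in $E\times G$.
\end{prop}

\begin{proof}
We have $g^+_{p,n}=g_n(\tau)^{-1}$. For the first sequence it is therefore enough to treat the points $(p+n\tau,g_n(\tau))$. Suppose that an infinite subsequence is not dense. Its closure is defined over $F_0(\tau)\cong F_0(E)$. So there are an affine open set $U\subseteq E$ defined over $F_0$ and a non-zero element $P(h;x,g)$ of $F_0(E)\otimes_{F_0}F_0[U\times G]$ such that
\[
P\left(h;\,p+nh,\,g_n(h)\right)=0
\]
at $h=\tau$, for infinitely many $n$. Since $\tau$ is a generic point of $E$ over $F_0$, these equations hold identically in $h$. After multiplying by a power of $\varepsilon(h)$, we may assume that $P$ is regular at $h=0$ and that $P_0=P(0;\cdot,\cdot)$ is non-zero. We represent $P$ by a polynomial in the matrix entries of $g$.

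Fix a small $z\neq0$ and set $h=z/n$. By Lemma \ref{confluence}, $P_0(p+z,e^{H_nR}\Phi(z))$ tends to zero along the subsequence. But $P_0(p+z,e^{sR}\Phi(z))$ is a polynomial in $s$, and $H_n\to\infty$. So this polynomial is zero. Taking $s=\log z$ gives
\[
P_0\left(p+z,\Psi(p+z)\right)=0.
\]
By analytic continuation, $P_0(x,\gamma\Psi(x))=0$ for all $x$ near $p$ and all $\gamma$ in the monodromy group. That group is dense in $G$, so $P_0=0$, a contradiction.

For the second sequence, apply the same argument to the family $a^{(-h)}(x)^{-1}$ at $h=-\tau$. This family has the same form as $a^{(h)}$, with the factors in reverse order and with $-\varepsilon(-h)$ in place of $\varepsilon(h)$. The corresponding product at $h=-\tau$ is $(g^-_{p,n})^{-1}$.
\end{proof}

\begin{thm}\label{flags}
Let $\tau\in E(\CC)\setminus E(F_0)$ and let $\delta$ be large. Then $A(\tau,a,D)$ is a domain generated in degree $1$, with graded quotient ring $\CC(E\times Y)[t^{\pm1};\sigma]$, which satisfies {\rm(1)} and {\rm(3)} of Theorem \ref{intro:main}.
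\end{thm}

\begin{proof}
By Proposition \ref{dense}, $a$ is admissible. Let $Z\subseteq X$ be the closure of a non-empty closed subset of the generic fibre which $\varphi$ maps into itself. Fix $p\in\Sigma$. Then $Z$ contains some point $(p+\tau,y)$, and hence all of the points $(p+(n+1)\tau,g^+_{p,n}y)$. These are dense in $X$ by Proposition \ref{dense}. So $a$ is minimal. Now apply Theorem \ref{criterion} and Propositions \ref{generated} and \ref{nomodel}.
\end{proof}

\section{Function fields of projectively simple domains}\label{sec:converse}

In this section $A$ is any right Noetherian projectively simple domain which is generated in degree $1$ and has a point module. Write $Q(A)=K[t^{\pm1};\sigma]$ with $t\in A_1$. Then $A_1=Ut$ for a subspace $U\subseteq K$ containing $1$, and
\[
A_n=U_nt^n,\qquad U_n=U\sigma(U)\cdots\sigma^{n-1}(U).
\]

\subsection{Commutativity and valuations}

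\begin{prop}\label{commutative}
The division ring $K$ is a finitely generated field extension of $F$.
\end{prop}

\begin{proof}
Let $\bigoplus Fe_i$ be a point module. For $u\in A_n$ write $e_iu=u(i)e_{i+n}$, so that $(uw)(i)=u(i)w(i+n)$. By projective simplicity, every tail of the module is faithful. So for homogeneous $u\neq0$, the support $\{i\ |\ u(i)\neq0\}$ is infinite.

Finitely many non-zero homogeneous elements have a non-zero common right multiple, whose support lies in all of their supports. Hence some ultrafilter on $\mathbb N$ contains all of these supports. Let $[u]$ be the class of the sequence $u(i)$ in the corresponding ultrapower of $F$. If $u,w$ have equal degree and $w,c\neq0$, then $[uc]/[wc]=[u]/[w]$. So $uw^{-1}\mapsto[u]/[w]$ is well defined on $K$. It is additive, as one sees by taking common denominators. It is multiplicative, because any product of two non-zero elements of $K$ can be written as $(uw^{-1})(wv^{-1})$. Thus $K$ embeds in a field.

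Let $K_n=F(U_n)$, so that $K=\bigcup K_n$. If $K_{n+1}\neq K_n$, then $\sigma^n(U)$ contains an element $f\notin K_n$, and $U_{n+1}\supseteq U_n\oplus U_nf$. This cannot happen for all $n\geq1$, since $A$ has subexponential growth. So $K_{n+1}=K_n$ for some $n\geq1$. Then $\sigma(K_n)\subseteq K_n$, and hence $K=K_n$.
\end{proof}

The next lemma is the birational form of wildness.

\begin{lem}\label{valuations}
There do not exist a valuation $\nu$ of $K/F$, an integer $r\geq1$ and a non-zero $f\in K$ such that $\nu(\sigma^{rj}f)>0$ for all $j\geq0$.
\end{lem}

\begin{proof}
Suppose that they exist. For a non-zero finite-dimensional subspace $W\subseteq K$, let $\nu(W)$ be the least value of $\nu$ on $W$. Then $\nu(WW')=\nu(W)+\nu(W')$. Put
\[
I_n=\{u\in U_n\ |\ \nu(\sigma^ju)>\nu(\sigma^jU_n)\ \text{for all}\ j\geq0\}.
\]
The space $\bigoplus I_nt^n$ is a two-sided ideal of $A$, and $I_n\neq U_n$ for every $n$. So this ideal is zero.

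Write $f=u/w$ with $u,w\in U_n$. Since $U_n\subseteq U_{n+1}$, we may take $n\equiv1\pmod r$. If $r$ divides $j$, then $\nu(\sigma^ju)>\nu(\sigma^jw)\geq\nu(\sigma^jU_n)$. For every $j$, one of $j,j+n,\dots,j+(r-1)n$ is divisible by $r$. Hence $u\,\sigma^n(u)\cdots\sigma^{(r-1)n}(u)$ is a non-zero element of $I_{rn}$, a contradiction.
\end{proof}

\subsection{The holomorphic Euler characteristic}

\begin{thm}\label{euler}
Let $F=\CC$, and let $X$ be a smooth projective model of $K$, of dimension $d>0$. Then $\chi(\cO_X)=0$, and $X$ has Kodaira dimension at most $0$.
\end{thm}

\begin{proof}
The spaces $H^q(X,\cO_X)$ are birational invariants, so $\sigma$ acts invertibly on them. Put
\[
L(r)=\sum_q(-1)^q\operatorname{tr}\left(\sigma^r\,|\,H^q(X,\cO_X)\right).
\]
Suppose that $L(r)\neq0$ for some $r\geq1$. For a smooth projective model $X'$ of $K$, let $\Gamma_{X'}\subseteq X'\times X'$ be the closure of the graph of the map induced by $\sigma^r$.

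The proof of the holomorphic Lefschetz formula \cite[Chapter~3, \S4]{GH} shows that $\Gamma_{X'}$ meets the diagonal. Indeed, the component of the class of the diagonal in $H^d(X'\times X',\Omega^d\boxtimes\cO)$ vanishes on the complement of the diagonal. By the K\"unneth formula and Serre duality, its integral over a resolution of $\Gamma_{X'}$ is $\pm L(r)$.

Let $Z(X')$ be the set of valuation rings of $K/\CC$ whose centre on $\Gamma_{X'}$ lies on the diagonal. It is a non-empty closed subset of the Riemann--Zariski space of $K$. If $X''$ dominates $X'$, then $Z(X'')\subseteq Z(X')$. By quasi-compactness, some valuation ring $\cO_\nu$ lies in every $Z(X')$. Then $\nu$ and $\nu\circ\sigma^r$ have the same centre on every $X'$. A valuation ring is the union of the local rings at its centres, so $\sigma^r(\cO_\nu)=\cO_\nu$.

If $\nu$ is trivial, then $\sigma^r$ is the identity, and we may replace $\nu$ by any non-trivial valuation. A non-zero element of the maximal ideal of $\cO_\nu$ now contradicts Lemma \ref{valuations}. So $L(r)=0$ for all $r\geq1$. Since $L(r)$ is a signed sum of $r$-th powers of non-zero numbers, it follows that $\chi(\cO_X)=L(0)=0$.

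The birational automorphisms of $X$ act on each space $H^0(X,\omega_X^{\otimes m})$ through a finite group \cite[Theorem~14.10]{Ueno}. If one of these spaces had dimension at least $2$, then a ratio of two sections would be a non-constant function $f$ fixed by a power of $\sigma$. A valuation with $\nu(f)>0$ would again contradict Lemma \ref{valuations}.
\end{proof}

\begin{cor}\label{surfaces}
Let $X$ be a smooth complex projective surface. The following are equivalent:
\begin{enumerate}
\item $\CC(X)$ is the function field of a Noetherian projectively simple domain which is generated in degree $1$ and has a point module;
\item $X$ is birational to an abelian surface, or to $E\times\PP^1$ for an elliptic curve $E$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (1) and apply Theorem \ref{euler}. If $X$ has negative Kodaira dimension, then it is birationally ruled over a curve of genus $1-\chi(\cO_X)=1$. Otherwise $X$ has Kodaira dimension $0$, and $\sigma$ acts as an automorphism of its minimal model. This automorphism is wild. Indeed, a non-empty proper invariant closed subset would have a component fixed by some $\sigma^r$. A valuation centred at the generic point of that component, together with a non-zero function vanishing there, would contradict Lemma \ref{valuations}. A surface with a wild automorphism is abelian \cite{RRZ}, so (2) holds.

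Conversely, $E\times\PP^1$ occurs by Theorem \ref{main}. On a complex abelian surface, translation by a very general point is wild. Its twisted homogeneous coordinate ring with respect to a high power of an ample line bundle has the required properties, by \cite[Proposition~0.1 and Theorem~0.2]{RRZ} and \cite[Proposition~3.3]{RZ}.
\end{proof}

\begin{rem}
The abelian varieties of \cite{RRZ} and the varieties constructed here are all bundles of flag varieties, possibly points, over abelian varieties. We do not know whether $X$ is always birational to such a bundle. Nor do we know whether the elliptic curve in Theorem \ref{intro:main} can be replaced by an arbitrary abelian variety of positive dimension. Our proofs use that the base is a curve, both in Lemma \ref{curve} and in the fact that each orbit meets at most one pole.
\end{rem}

\end{document}
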